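\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}{Assumption}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\wh}{\widehat}

\title[Kucerovsky's theorem for half-closed chains]{A short proof of Kucerovsky's theorem for half-closed chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

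\begin{abstract}
Kaad and van Suijlekom found criteria under which a half-closed chain represents the interior Kasparov product of two other half-closed chains. We give a short proof of their theorem which uses neither localized operators nor modular cycles. Positivity is deduced from a single resolvent estimate, in which two nested cut-off functions cancel the only non-integrable error term.
\end{abstract}

\maketitle

\section{Introduction}
A Dirac operator on a non-complete Riemannian manifold is symmetric but need not be essentially selfadjoint. Such operators are accommodated in KK-theory by Hilsum's half-closed chains, \cite{Hil}, which generalize the unbounded Kasparov modules of Baaj and Julg, \cite{BaJu}. In both settings the bounded transform produces a Kasparov module, and one would like to recognize Kasparov products directly from the unbounded operators.

For bounded modules the product is characterized by the connection and positivity conditions of Connes and Skandalis, \cite{CoSk}. Kucerovsky gave unbounded versions of these conditions for selfadjoint operators, \cite{Kuc}, and Kaad and van Suijlekom extended them to half-closed chains, \cite[Theorem 6.10]{KaSu}. The difficult part of their theorem is positivity. If $D_1$ is the first factor and $D$ is the candidate for the product, then $\Rea\inn{(D_1 \hot 1)\eta, D\eta}$ is assumed to be bounded below only for vectors $\eta$ in the images of certain algebra elements. The resolvents of $D$ do not preserve these images. Cutting off the resolvent at the point $it$ creates an error which is a priori of order $|t|^{-1}$, and this cannot be integrated.

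Two ways around this problem are known, and both introduce new unbounded operators. In \cite{KaSu} the operator $D$ is replaced by its localizations $xDx^*$. These are shown to be essentially selfadjoint and to define unbounded modular cycles, and their bounded transforms are compared with that of $D$ by means of Kaad's modular transform, \cite{Kaa}. Van den Dungen, \cite{Dun1,Dun2}, instead adapts a construction of Higson, \cite[Section 10.8]{HiRo}, and glues the bounded transforms of rescaled localizations by a partition of unity. His theorems have different hypotheses and are not the subject of this paper: they require an almost idempotent approximate unit in the dense subalgebra, but this unit need not commute with $D_1$.

In this paper we prove the theorem of Kaad and van Suijlekom, under its original hypotheses, without localizing $D$. We take two smooth functions $u$ and $v$ of $x^*x$ with $uv = v$, and test the positivity assumption on the vector $u(D+it)^{-1}v\zeta$ (here $D$ is made selfadjoint by doubling the module). The error term of order $|t|^{-1}$ then contains the factor
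\[
v\,[D,u]\,v = vDv - vDv = 0 \, .
\]
The remaining terms are of order $t^{-2}$, and two integrations give the result. This argument occupies Section \ref{s:posi}; everything else is standard or formal. The lower bound obtained in the Calkin algebra is zero, so there are no constants to control when the local inequalities are combined.

Several ingredients are borrowed. Integrating resolvents in order to pass from a form inequality to bounded transforms goes back to \cite{Kuc} and is also used in \cite{KaSu}. Nested cut-offs and rescaling appear in \cite{Dun1,Dun2}, and the doubling of a symmetric operator is a common device, used in \cite{KaSu} as well. The contribution of this paper is Lemma \ref{l:key}, which applies the cut-offs to the test vector rather than to the operator. From the literature we need only basic Hilbert module theory and the criterion of Connes and Skandalis.

The paper is organized as follows. Section \ref{s:comm} contains two standard commutator lemmas, which are applied to half-closed chains in Section \ref{s:half}. In Section \ref{s:posi} we prove the positivity result, and in Section \ref{s:kuce} we state and deduce the main theorem.

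\section{Commutators with regular unbounded operators}\label{s:comm}
Let $X$ and $X'$ be Hilbert $C^*$-modules over the same $C^*$-algebra. The adjointable and the compact operators are denoted by $\LL(X',X)$ and $\KK(X',X)$, and $T \sim T'$ means that $T - T'$ is compact. For regular operators and their functional calculus we refer to \cite[Chapters 9 and 10]{Lan}. The \emph{bounded transform} of a regular operator $D$ is $F_D := D(1+D^*D)^{-1/2}$.

By a \emph{bounded operator} we mean a bounded module map, adjointable or not. If $W$ is bounded and $K$ is compact, then $WK$ is compact, as one sees on rank one operators. Moreover, $\inn{W\xi,W\xi} \leq \|W\|^2\inn{\xi,\xi}$ by \cite[Theorem 2.8 and Remark 2.9]{Pas}. Expanding $\inn{(V \mp W)\xi,(V \mp W)\xi} \geq 0$ for $V$ and $W$ of norm one, we get for all bounded $V$ and $W$ that
\begin{equation}\label{eq:cs}
\pm\Rea\inn{V\xi,W\xi} \leq \|V\|\,\|W\|\,\inn{\xi,\xi} \, .
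\end{equation}

Let $P$ and $P'$ be selfadjoint and regular operators on $X$ and $X'$. For $\rho > 0$ and $\xi \in X$ we have
\begin{equation}\label{eq:int}
F_{P/\rho}\,\xi = \frac{1}{\pi}\int_0^\infty \big( (P+it)^{-1} + (P-it)^{-1} \big)\xi \, ds \, , \qquad t = \sqrt{\rho^2+s^2} \, .
\end{equation}
The improper integral converges in $X$, because the corresponding scalar partial integrals are bounded by one and converge locally uniformly to $p(\rho^2+p^2)^{-1/2}$. Since $\frac{2}{\pi}\int_0^\infty t^{-2}\,ds = 1/\rho$, the following holds for $\xi,\eta \in X$ and any selfadjoint element $m$ of the coefficient algebra:
\begin{equation}\label{eq:principle}
\begin{split}
& \Rea\inn{(P+it)^{-1}\xi,\eta} \geq -m/t^2 \ \text{ for all real $t$ with } |t| \geq \rho \\
& \qquad \Longrightarrow \quad \Rea\inn{F_{P/\rho}\,\xi,\eta} \geq -m/\rho \, .
\end{split}
\end{equation}

We call $T \in \LL(X',X)$ \emph{Lipschitz} for $(P,P')$ when $T(\Dom(P')) \subseteq \Dom(P)$ and $PT - TP'$ extends to a bounded operator $\delta(T)$. In this case
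\begin{equation}\label{eq:res}
(P+it)^{-1}T = T(P'+it)^{-1} - (P+it)^{-1}\delta(T)(P'+it)^{-1}
\end{equation}
for all real $t \neq 0$. When $P = P'$ we say that $T$ is Lipschitz for $P$, and when in addition $\delta(T) = 0$ we say that $T$ \emph{commutes} with $P$. The last property is equivalent to commuting with the resolvents of $P$, and it implies that $T$ commutes with $F_P$.

Notice also that if $b \in \LL(X)$ and $(P+i)^{-1}b$ is compact, then $\psi(P)b$ is compact for all $\psi \in C_0(\RR)$, since the multiples of $(p+i)^{-1}$ are dense in $C_0(\RR)$.

The first lemma is the argument of Baaj and Julg, \cite{BaJu}.

\begin{lma}\label{l:bj}
Suppose that $T$ is Lipschitz for $(P,P')$, that $b \in \LL(X')$ and that $(P'+i)^{-1}b$ is compact. Then $(F_PT - TF_{P'})b$ is compact.
\end{lma}
\begin{proof}
By Equations \eqref{eq:int} and \eqref{eq:res}, this operator equals
\[
-\frac{1}{\pi}\int_0^\infty \sum_{\pm} (P \pm it)^{-1}\delta(T)(P' \pm it)^{-1}b \, ds \, , \qquad t = \sqrt{1+s^2} \, .
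\]
The integrand is compact, norm-continuous and of norm $O(t^{-2})$.
\end{proof}

The second lemma is the usual smooth functional calculus for closed derivations, cf.\ \cite[Section 3.2]{BrRo}.

\begin{lma}\label{l:smooth}
Suppose that $h = h^* \in \LL(X)$ is Lipschitz for $P$. Then so is $f(h)$ for every $f \in C_c^\infty(\RR)$.
\end{lma}
\begin{proof}
Since $P$ is closed, the Lipschitz operators form a unital Banach algebra under the norm $\|T\| + \|\delta(T)\|$. This algebra contains the unitaries $e^{ish}$, $s \in \RR$. The Leibniz rule gives $\|\delta(e^{ish})\| \leq n\|\delta(e^{ish/n})\|$, and the right hand side tends to $|s|\,\|\delta(h)\|$ as $n \to \infty$. The Fourier integral $f(h) = \frac{1}{2\pi}\int_\RR \hat f(s)e^{ish}\,ds$ therefore converges in the Banach algebra.
\end{proof}

\section{Half-closed chains}\label{s:half}
Let $A$ and $B$ be $\sigma$-unital $C^*$-algebras. Left actions on Hilbert $C^*$-modules are suppressed from the notation and may be degenerate. We work with the following notion from \cite{Hil}.

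\begin{defn}
A \emph{half-closed chain} $(\sA,E,D)$ from $A$ to $B$ consists of a dense $*$-subalgebra $\sA \subseteq A$, a countably generated $C^*$-correspondence $E$ from $A$ to $B$, and a closed, symmetric and regular operator $D$ on $E$, subject to two conditions:
\begin{enumerate}
\item $a(1+D^*D)^{-1} \in \KK(E)$ for every $a \in A$;
\item every $a \in \sA$ maps $\Dom(D^*)$ into $\Dom(D)$, and $[D,a]$ extends from $\Dom(D)$ to a bounded operator $d(a)$.
\end{enumerate}
It is \emph{even} when $E$ is $\mathbb{Z}/2\mathbb{Z}$-graded, $A$ acts by even operators and $D$ is odd.
\end{defn}

For $a \in \sA$, $\zeta \in \Dom(D)$ and $\eta \in \Dom(D^*)$ we have $\inn{\zeta,(Da - aD^*)\eta} = -\inn{d(a^*)\zeta,\eta}$. Hence $Da - aD^*$ is bounded on $\Dom(D^*)$.

The \emph{double} of a regular operator $D$ on $E$ is the selfadjoint and regular operator $\wh D$ on $E \oplus E$, with domain $\Dom(D) \oplus \Dom(D^*)$, given together with its bounded transform by
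\[
\wh D := \begin{pmatrix} 0 & D^* \\ D & 0 \end{pmatrix} \, , \qquad
F_{\wh D} = \begin{pmatrix} 0 & F_D^* \\ F_D & 0 \end{pmatrix} \, .
\]
For an adjointable operator $T$ we put $\tilde T := T \oplus T$, and we let $\sigma$ denote the flip of the two summands of $E \oplus E$.

\begin{lma}\label{l:double}
Suppose that $(\sA,E,D)$ is a half-closed chain. Then $\tilde a$ and $\sigma\tilde a$ are Lipschitz for $\wh D$ for all $a \in \sA$, and $(\wh D+i)^{-1}\tilde a$ is compact for all $a \in A$.
\end{lma}
\begin{proof}
Both $\tilde a$ and $\sigma\tilde a$ map $\Dom(\wh D)$ into $\Dom(D) \oplus \Dom(D)$, and the non-zero entries of their commutators with $\wh D$ are restrictions of $Da - aD^*$. This proves the first claim.

Put $R := (\wh D+i)^{-1}$ and $e := 1 \oplus 0$, and let $a,b \in \sA$. The operator $K := Re\tilde a$ is compact, since $K^*K = a^*(1+D^*D)^{-1}a \oplus 0$ is. By Equation \eqref{eq:res},
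\[
R(1-e)\tilde b\tilde a\sigma = R\sigma\tilde b\, e\tilde a = \big(\sigma\tilde b - R\,\delta(\sigma\tilde b)\big)K
\]
is compact as well. Thus $Re\tilde b\tilde a$ and $R(1-e)\tilde b\tilde a$ are both compact, and the products $ba$ are dense in $A$.
\end{proof}

In particular we recover Hilsum's theorem, \cite[Theorem 3.2]{Hil}.

\begin{corl}\label{c:hilsum}
Suppose that $(\sA,E,D)$ is a half-closed chain. Then $(E,F_D)$ is a Kasparov module, that is, $[F_D,a]$, $a(F_D - F_D^*)$ and $a(F_D^2 - 1)$ are compact for all $a \in A$.
\end{corl}
\begin{proof}
Write $F := F_D$ and let $a,b \in \sA$. Lemma \ref{l:bj}, applied to $\tilde a$ and $\sigma\tilde a$, shows that $[F,a]b$, $[F^*,a]b$ and $(F^*a - aF)b$ are compact. So is $a[F,b] = -([F^*,b^*]a^*)^*$, and hence so are $[F,ab]$ and $(F^* - F)ab$. Density and taking adjoints give the first two properties. Finally, $a(1-F^2) \sim a(1-F^*F) = a(1+D^*D)^{-1}$.
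\end{proof}

\section{Positivity of bounded transforms}\label{s:posi}
Throughout this section $P$ and $Q$ are selfadjoint and regular operators on a Hilbert $C^*$-module $X$.

\begin{assu}\label{a:posi}
We are given a positive operator $h \in \LL(X)$ such that
\begin{enumerate}
\item $h$ is Lipschitz for $P$ and $(P+i)^{-1}h$ is compact;
\item $h$ commutes with $Q$;
\item $h(\Dom(P)) \subseteq \Dom(Q)$, and there is a constant $\kappa \geq 0$ with
\[
\Rea\inn{Qh\eta,Ph\eta} \geq -\kappa\inn{\eta,\eta} \qquad \text{for all } \eta \in \Dom(P) \, .
\]
\end{enumerate}
\end{assu}

The next lemma is the central step of the paper.

\begin{lma}\label{l:key}
Suppose that Assumption \ref{a:posi} holds, and let $v := f(h)$ for a real function $f \in C_c^\infty((0,\infty))$. Then there is a constant $c \geq 0$ such that
\[
\Rea\inn{(P+it)^{-1}v\zeta, vQ\zeta} \geq -c\,t^{-2}\inn{\zeta,\zeta}
\]
for all $\zeta \in \Dom(Q)$ and all real $t$ with $|t| \geq 1$.
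\end{lma}
\begin{proof}
Choose a real $g \in C_c^\infty((0,\infty))$ with $s\,g(s) = 1$ on the support of $f$, and put $u := h\,g(h)$. The selfadjoint operators $g(h)$, $u$ and $v$ commute with $Q$, and they are Lipschitz for $P$ by Lemma \ref{l:smooth}. Since $uv = vu = v$, we have $v(Pu - uP)v = 0$ on $\Dom(P)$, so that
\begin{equation}\label{eq:cancel}
v\,\delta(u)\,v = 0 \, .
\end{equation}
By (3), $u$ maps $\Dom(P)$ into $\Dom(Q)$. The operator $Qu(P+i)^{-1}$ is thus closed and everywhere defined, and we let $M < \infty$ be its norm. Put
\[
R := (P+it)^{-1} \, , \qquad W := QuR \, , \qquad \eta := Rv\zeta \, .
\]
Then $\|R\| \leq |t|^{-1}$, and $\|W\| \leq M$ because $\|(P+i)R\| \leq 1$.

We have $P\eta = v\zeta - it\eta$, and hence $Pu\eta = v\zeta - it\,u\eta + \delta(u)\eta$. Take the inner product with $Qu\eta$. Since $\inn{Qu\eta,u\eta}$ is selfadjoint and $\inn{Qu\eta,v\zeta} = \inn{\eta,vQ\zeta}$, we obtain
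\begin{equation}\label{eq:split}
\Rea\inn{\eta,vQ\zeta} = \Rea\inn{Qu\eta,Pu\eta} - \Rea\inn{Qu\eta,\delta(u)\eta} \, .
\end{equation}
Applying (3) to the vector $g(h)\eta$, we see that the first term on the right is at least $-\kappa\|g(h)\|^2\|v\|^2\,t^{-2}\inn{\zeta,\zeta}$.

For the second term, Equation \eqref{eq:res} gives $\eta = vR\zeta - R\delta(v)R\zeta$, and therefore
\[
Qu\eta = Wv\zeta = vW\zeta - W\delta(v)R\zeta \, .
\]
It follows that
\[
\begin{split}
\inn{Qu\eta,\delta(u)\eta} & = \inn{W\zeta, v\delta(u)v\,R\zeta} - \inn{W\delta(v)R\zeta, \delta(u)vR\zeta} \\
& \qquad - \inn{Wv\zeta, \delta(u)R\delta(v)R\zeta} \, .
\end{split}
\]
The first summand vanishes by Equation \eqref{eq:cancel}, and each of the other two contains two factors of $R$ besides $W$. By Equation \eqref{eq:cs},
\[
\Rea\inn{Qu\eta,\delta(u)\eta} \leq 2M\|v\|\,\|\delta(u)\|\,\|\delta(v)\|\,t^{-2}\inn{\zeta,\zeta} \, .
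\]
Inserting the two estimates in Equation \eqref{eq:split} proves the lemma.
\end{proof}

\begin{thm}\label{t:posi}
Suppose that Assumption \ref{a:posi} holds. Then $h(F_PF_Q + F_QF_P)h$ is positive in $\LL(X)/\KK(X)$.
\end{thm}
\begin{proof}
The operator $h$ is a norm limit of operators $v = f(h)$ as in Lemma \ref{l:key}, so it is enough to treat $v(F_PF_Q + F_QF_P)v$. Let $\rho \geq 1$ and put $H := vF_{P/\rho}\,v$. Lemma \ref{l:key} and Equation \eqref{eq:principle} yield
\[
\Rea\inn{H\zeta,Q\zeta} \geq -\frac{c}{\rho}\inn{\zeta,\zeta} \qquad \text{for all } \zeta \in \Dom(Q) \, .
\]
Given $\xi \in X$ and $|t| \geq 1$, take $\zeta := (Q+it)^{-1}\xi$. As $H$ is selfadjoint,
\[
\Rea\inn{(Q+it)^{-1}\xi,H\xi} = \Rea\inn{H\zeta,Q\zeta + it\zeta} = \Rea\inn{H\zeta,Q\zeta} \geq -\frac{c}{\rho t^2}\inn{\xi,\xi} \, .
\]
A second use of Equation \eqref{eq:principle}, now for $Q$ and at scale $1$, gives $\Rea\inn{F_Q\xi,H\xi} \geq -(c/\rho)\inn{\xi,\xi}$. Since $v$ commutes with $F_Q$, this says that
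\[
v(F_{P/\rho}F_Q + F_QF_{P/\rho})v \geq -2c/\rho \, .
\]
Now $F_{P/\rho} - F_P$ is a $C_0$-function of $P$, so $(F_{P/\rho} - F_P)v$ is compact by (1). The left hand side is thus equal to $v(F_PF_Q + F_QF_P)v$ modulo compact operators, and we may let $\rho \to \infty$.
\end{proof}

\section{Kucerovsky's theorem}\label{s:kuce}
Let $A$ be a separable $C^*$-algebra and let $B$ and $C$ be $\sigma$-unital $C^*$-algebras. We consider even half-closed chains $(\sA,E_1,D_1)$ from $A$ to $B$, $(\sB,E_2,D_2)$ from $B$ to $C$, and $(\sA,E,D)$ from $A$ to $C$, where $E = E_1 \hot_B E_2$ as a graded correspondence. For $\xi \in E_1$, let $T_\xi \in \LL(E_2,E)$ be the map $\eta \mapsto \xi \hot \eta$, and let $\partial\xi$ be the degree of $\xi$ when it is homogeneous. We abbreviate
\[
S := D_1 \hot 1 \, , \qquad F := F_D \, , \qquad F_2 := F_{D_2} \, , \qquad G := F_{D_1} \hot 1 \, .
\]
The operator $S$ is symmetric and regular with $F_S = G$, and $S^* = D_1^* \hot 1$ has the algebraic tensor product of $\Dom(D_1^*)$ and $E_2$ as a core, see \cite[Chapters 9 and 10]{Lan}.

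Following Connes and Skandalis, $(E,F)$ is called a \emph{Kasparov product} of $(E_1,F_{D_1})$ and $(E_2,F_2)$ when
\begin{equation}\label{eq:conn}
FT_\xi \sim (-1)^{\partial\xi}T_\xi F_2 \qquad \text{and} \qquad F^*T_\xi \sim (-1)^{\partial\xi}T_\xi F_2^*
\end{equation}
for all homogeneous $\xi \in E_1$, and
\begin{equation}\label{eq:posi}
a^*(FG + GF)a \geq 0 \quad \text{in } \LL(E)/\KK(E)
\end{equation}
for all $a \in A$. Its class in $KK_0(A,C)$ is then the interior product of the other two classes, see \cite[Theorem A.3]{CoSk} or \cite[Section 18.4]{Bla}.

The next two definitions reproduce the hypotheses of \cite{KaSu}.

\begin{defn}\label{d:conn}
The \emph{connection condition} holds when there are a dense $\sB$-submodule $\sE_1 \subseteq E_1$, invariant under the grading, a core $\sE_2$ for $D_2$ and a core $\sE$ for $D$, such that for all homogeneous $\xi \in \sE_1$:
\begin{itemize}
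\item[(a)] $T_\xi(\sE_2) \subseteq \Dom(D)$ and $T_\xi^*(\sE) \subseteq \Dom(D_2)$;
\item[(b)] $DT_\xi - (-1)^{\partial\xi}T_\xi D_2$ extends from $\sE_2$ to a bounded operator $L_\xi$.
\end{itemize}
\end{defn}

\begin{defn}\label{d:posi}
A countable subset $\Lambda = \Lambda^* \subseteq \sA$ is \emph{localizing} when
\begin{itemize}
\item[(a)] the products $xa$, with $x \in \Lambda$ and $a \in A$, span a dense subspace of $A$;
\item[(b)] $[S,x] = 0$ on $\Dom(S)$ for all $x \in \Lambda$;
\item[(c)] $\Dom(D) \cap \Ima(x^*x) \subseteq \Dom(S)$ for all $x \in \Lambda$.
\end{itemize}
The \emph{local positivity condition} holds when there is a localizing subset $\Lambda$ and, for each $x \in \Lambda$, a constant $\kappa_x > 0$ such that
\[
2\Rea\inn{Sx^*\xi,Dx^*\xi} \geq -\kappa_x\inn{\xi,\xi} \qquad \text{for all } \xi \in \Ima(x) \cap \Dom(Dx^*) \, .
\]
\end{defn}

\begin{thm}[Kaad and van Suijlekom]\label{t:kuce}
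Suppose that the connection condition and the local positivity condition hold. Then $(E,F_D)$ is a Kasparov product of $(E_1,F_{D_1})$ and $(E_2,F_{D_2})$, and consequently
\[
[E,F_D] = [E_1,F_{D_1}] \hot_B [E_2,F_{D_2}] \quad \text{in } KK_0(A,C) \, .
\]
\end{thm}
\begin{proof}
The three pairs are even Kasparov modules by Corollary \ref{c:hilsum}. Equation \eqref{eq:conn} is verified in Proposition \ref{p:conn} and Equation \eqref{eq:posi} in Proposition \ref{p:posi}.
\end{proof}

\subsection{The connection condition}
Here it is enough to apply Lemma \ref{l:bj} to the doubles.

\begin{prop}\label{p:conn}
Suppose that the connection condition holds. Then Equation \eqref{eq:conn} holds for all homogeneous $\xi \in E_1$.
\end{prop}
\begin{proof}
Let $\xi \in \sE_1$ be homogeneous, put $\varepsilon := (-1)^{\partial\xi}$, and let $b,b' \in \sB$. Since $D$ is closed and $\sE_2$ is a core, $T_\xi$ maps $\Dom(D_2)$ into $\Dom(D)$ and $DT_\xi - \varepsilon T_\xi D_2 = L_\xi$ on $\Dom(D_2)$. Hence $T := T_\xi b$ maps $\Dom(D_2^*)$ into $\Dom(D)$, and
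\[
DT - \varepsilon TD_2^* = L_\xi b + \varepsilon T_\xi(D_2b - bD_2^*)
\]
is bounded. This means that $\tilde T$ is Lipschitz for $(\wh D,\varepsilon\wh{D_2})$. By Lemmas \ref{l:bj} and \ref{l:double}, the two entries
\[
(FT - \varepsilon TF_2)b' \qquad \text{and} \qquad (F^*T - \varepsilon TF_2^*)b'
\]
are compact. As $b'$ commutes with $F_2$ and $F_2^*$ modulo compact operators and $Tb' = T_{\xi bb'}$, Equation \eqref{eq:conn} holds for $\xi bb'$. These vectors are dense among those of the same degree, and $\xi \mapsto T_\xi$ is norm-continuous.
\end{proof}

\subsection{The positivity condition}
We now apply Theorem \ref{t:posi} to the doubles of $D$ and $S$.

\begin{prop}\label{p:posi}
Suppose that the local positivity condition holds. Then Equation \eqref{eq:posi} holds for all $a \in A$.
\end{prop}
\begin{proof}
Let $x \in \Lambda$ and put $h := x^*x$. Taking adjoints in condition (b) for $x^*$ gives $xS^* \subseteq S^*x$. Moreover, $x$ maps the algebraic tensor product of $\Dom(D_1^*)$ and $E_2$ into $\Dom(S)$. This is a core for $S^*$ and $S$ is closed, so $x$ maps $\Dom(S^*)$ into $\Dom(S)$, and $Sx = xS^*$ on $\Dom(S^*)$. Thus $\tilde x$ and $\sigma\tilde x$ commute with $\wh S$, and therefore with $F_{\wh S}$. In terms of entries,
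\begin{equation}\label{eq:G}
xG = Gx = G^*x = xG^* \, .
\end{equation}

We claim that Assumption \ref{a:posi} holds for $P = \wh D$, $Q = \wh S$ and $\tilde h$. Part (1) is Lemma \ref{l:double}, and part (2) follows from the previous paragraph for $x$ and $x^*$. For part (3), let $\eta = (\eta_1,\eta_2) \in \Dom(\wh D)$. Then $h\eta_j \in \Dom(D) \cap \Ima(h) \subseteq \Dom(S)$ by condition (c), and local positivity for the vectors $x\eta_j$ gives
\[
2\Rea\inn{\wh S\tilde h\eta,\wh D\tilde h\eta} = \sum_{j=1}^2 2\Rea\inn{Sh\eta_j,Dh\eta_j} \geq -\kappa_x\|x\|^2\inn{\eta,\eta} \, .
\]
This proves the claim. The upper left entry of $F_{\wh D}F_{\wh S} + F_{\wh S}F_{\wh D}$ is the selfadjoint operator $Z := F^*G + G^*F$, so Theorem \ref{t:posi} shows that $hZh \geq 0$ modulo compact operators.

For the rest of the proof we work in $\LL(E)/\KK(E)$, where we write $Z = Z_+ - Z_-$ for the decomposition into positive and negative parts. By Equation \eqref{eq:G} and Corollary \ref{c:hilsum}, $Z$ commutes with $h$. In the commutative $C^*$-algebra generated by these two elements, $hZh \geq 0$ forces $Z_-h = 0$. Hence $(Z_-x^*)(Z_-x^*)^* = 0$ and so $Z_-x^* = 0$. The same two results give $F^*Gx = FGx$ and $G^*Fx = GFx$, so that $Zx = (FG+GF)x$. Since $x \in \Lambda = \Lambda^*$ was arbitrary, condition (a) implies that $Z_-a = 0$ and $Za = (FG+GF)a$ for all $a \in A$. We conclude that
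\[
a^*(FG+GF)a = a^*Z_+a \geq 0 \, . \qedhere
\]
\end{proof}

\begin{rem}
In \cite{KaSu} the bounded positivity condition is written as
\[
(G^*F^* + FG)a^*a + \nu a^*a \geq 0 \quad \text{in } \LL(E)/\KK(E)
\]
for some $\nu < 2$, and it is verified with $\nu = 1$. The above yields this form too, with $\nu = 0$. Indeed, put $Y := FG+GF$. Equation \eqref{eq:G} implies that $G^*a = Ga$ for all $a \in A$, so that $(G^*F^* + FG)a^*a \sim Ya^*a$. Next, $[G,a] = [F_{D_1},a] \hot 1$ is a norm limit of sums of operators $T_\xi T_{\xi'}^*$ with $\xi$ and $\xi'$ of opposite degrees, and these anticommute with $F$ modulo compact operators by Equation \eqref{eq:conn}. Hence $[Y,a] \sim F[G,a] + [G,a]F \sim 0$, and $Ya^*a \sim a^*Ya$ is positive in the quotient.

Finally, two of the hypotheses of Theorem \ref{t:kuce} were never used: the countability of $\Lambda$, and the requirement on $T_\xi^*$ in Definition \ref{d:conn}.
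\end{rem}

\end{document}
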